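\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{c_{\mathrm{KPP}}}

\title{\textbf{A short proof of Fisher-KPP spreading in a cylinder with fast diffusion on the boundary}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rossi, Tellini and Valdinoci showed that a Fisher-KPP equation in an infinite cylinder, coupled with a diffusion equation on the boundary, has an asymptotic speed of spreading. They also described how this speed depends on the boundary diffusivity and on the radius. We give an elementary proof of both results under the same hypotheses. The lower bound on the speed comes from a signed sum of three real plane waves, used over a finite time. The dependence on the parameters comes from one Riccati equation.
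\end{abstract}

\noindent\textbf{Keywords:} KPP equations, road-field systems, asymptotic speed of spreading, comparison principle.

\smallskip
\noindent\textbf{2020 MSC:} 35K57, 35B40, 35K40, 35B51.

\section{Introduction}

The road-field model of Berestycki, Roquejoffre and Rossi \cite{BRR} describes a species that reproduces in a half-plane and can travel quickly along its edge. In \cite{RTV}, Rossi, Tellini and Valdinoci replaced the half-plane with the cylinder $\Omega=\R\times B_N(0,R)$, where $N\ge1$. A density $v$ grows and diffuses in $\Omega$, a density $u$ diffuses on $\p\Omega$, and the two exchange individuals through the wall. For $N=1$ the domain is a strip between two roads.

They proved that the species invades $\Omega$ at a definite speed $c^*$, which increases with the diffusivity on the wall. When that diffusivity is more than twice the interior one, there is a radius for which the invasion is fastest. Our aim is to obtain all of this by simpler means.

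The difficult point is the lower bound on the speed. In \cite{RTV} it rests on plane waves with complex exponents. They are found through a study of the tangencies of two curves and a higher-order variant of Rouch\'e's theorem, and then truncated into generalized subsolutions, which need their own comparison principle. A Liouville theorem and an interpolation lemma between speeds complete the proof. Later, Bogosel, Giletti and Tellini \cite{BGT} treated general sections, assuming that the growth rate per individual is decreasing. They expressed $c^*$ through a principal eigenvalue, and our formula \eqref{cstar} is the radial case of theirs. For the lower bound they refer to the method of Giletti, Monsaingeon and Zhou \cite{GMZ}, which again uses complex exponents.

The present proof needs none of these tools. Let $W_\alpha$ be the positive solution of the linearized system that is proportional to $e^{-\alpha x}$. Then
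\[
W_\alpha-W_{\alpha+h}-e^{-h\ell}W_{\alpha-h}
\]
is an exact solution which is initially positive only for $0<x<\ell$. For suitable parameters, it carries a small lower bound forward over a long but finite time, at a speed as close to $c^*$ as we wish. Repeating this step gives a positive lower bound on a whole expanding region, and a polynomial barrier raises that bound to the steady state. Only the ordinary comparison principle is involved.

The ingredients have precedents. Xu, Li and Ruan \cite{XLR} built lower solutions from three real exponentials for a scalar nonlocal equation. Their three terms travel at a common speed, whereas here each keeps its own speed, so that there is no error term to absorb. Choosing $\alpha$ by the slope of the dispersion relation, and cutting off the tails with neighboring exponents, is the idea behind the Cram\'er and G\"artner--Ellis lower bounds \cite[Chapter 2]{DZ}. Large deviations were applied to fronts by G\"artner and Freidlin \cite{GF}. Iterating a finite-time estimate goes back to Weinberger \cite{W}.

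We now state the results. The system is
\begin{equation}\label{orig}
\begin{cases}
v_t-d\Delta v=f(v) & \text{in }\Omega,\ t>0,\\
u_t-D\Delta_{\p\Omega}u=\nu v-\mu u & \text{on }\p\Omega,\ t>0,\\
d\,\p_nv=\mu u-\nu v & \text{on }\p\Omega,\ t>0,
\end{cases}
\end{equation}
with $D,d,\mu,\nu,R>0$. Points of $\overline\Omega$ are written $(x,y)$ with $x\in\R$ and $|y|\le R$. The vector $n$ is the outer normal, and $\Delta_{\p\Omega}$ is the Laplace--Beltrami operator, which is $\p_{xx}$ on each road when $N=1$. The function $f$ is locally Lipschitz on $[0,\infty)$, of class $C^1$ on $[0,1]$, and satisfies
\begin{equation}\label{kpp}
f(0)=f(1)=0,\qquad 0<f(s)\le f'(0)s\ \text{ for }0<s<1,\qquad f(s)<0\ \text{ for }s>1.
\end{equation}
As in \cite{RTV}, solutions of the Cauchy problem are classical, nonnegative, bounded and continuous up to $t=0$. We write $r=f'(0)$ and $\cK=2\sqrt{dr}$. We denote by $c^*_\infty$ the speed of spreading along the boundary when $\Omega$ is replaced by the half-space $\R^N\times(0,\infty)$.

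The following are Theorems 1.1 and 1.2 of \cite{RTV}.

\begin{theorem}\label{T1}
There is $c^*=c^*(D,d,\mu,\nu,R,N)>0$ with the following property. Let $(u,v)$ solve \eqref{orig} with a continuous, nonnegative, compactly supported initial datum that is not identically zero. Then:
\begin{enumerate}[(i)]
\item if $c>c^*$, then $(u,v)\to(0,0)$ as $t\to+\infty$, uniformly in $|x|\ge ct$ and in $y$;
\item if $0<c<c^*$, then $(u,v)\to(\nu/\mu,1)$ as $t\to+\infty$, uniformly in $|x|\le ct$ and in $y$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
When the other parameters are fixed, $c^*$ depends on $D$ and $R$ as follows.
\begin{enumerate}[(i)]
\item The map $D\mapsto c^*(D)$ is strictly increasing, and
\[
\lim_{D\downarrow0}c^*(D)>0,\qquad \lim_{D\to+\infty}\frac{c^*(D)}{\sqrt D}\in(0,+\infty).
\]
\item One has $c^*(R)\to0$ as $R\downarrow0$ and $c^*(R)\to c^*_\infty$ as $R\to+\infty$. If $D\le2d$, then $c^*(R)$ is strictly increasing and $c^*_\infty=\cK$. If $D>2d$, then $c^*_\infty>\cK$, and $c^*(R)$ is strictly increasing on $(0,R_M]$ and strictly decreasing on $[R_M,+\infty)$, where
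\[
R_M=\frac{ND\nu}{(D-2d)\mu},\qquad c^*(R_M)=c_M:=\frac{D}{\sqrt{4d(D-d)}}\,\cK .
\]
\end{enumerate}
\end{theorem}

No result of \cite{RTV} or \cite{BGT} is used. The half-space results of \cite{BRR} enter only at the end, to identify $\lim_{R\to+\infty}c^*(R)$ with $c^*_\infty$.

Section \ref{S2} contains the comparison principle and Section \ref{S3} the polynomial barriers. Theorem \ref{T1} is proved in Section \ref{S4}, and the two parts of Theorem \ref{T2} in Sections \ref{S5} and \ref{S6}. The appendix checks that $c^*_\infty$ does not depend on $N$.

\section{Preliminaries and the comparison principle}\label{S2}

From now on we replace $u$ by $\mu u/\nu$. The system becomes
\begin{equation}\label{sys}
v_t-d\Delta v=f(v),\qquad u_t-D\Delta_{\p\Omega}u=\mu(v-u),\qquad d\,\p_nv=\nu(u-v),
\end{equation}
and the positive steady state becomes $(1,1)$. We write $U=(u,v)$ for the solution in Theorem \ref{T1}. Inequalities between pairs hold componentwise, and a number $s$ stands for the pair $(s,s)$. An inequality in which $y$ is not specified holds for all $y$.

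Fix $M\ge2$ with $0\le U\le M$. Values of $f$ outside $[0,M]$ do not affect $U$, so we take $f=0$ on $(-\infty,0]$ and $f$ constant on $[M+1,\infty)$. Then $f$ has a global Lipschitz constant $K$.

Subsolutions and supersolutions satisfy \eqref{sys} classically, with $\le$ and $\ge$ respectively in place of $=$, and are continuous up to $t=0$. They may change sign. Set
\[
Z=(z_1,z_2)=e^{At}(1+x^2,\,2+x^2),\qquad A=K+d+2D+\mu .
\]
The next statement is the analogue of \cite[Proposition 3.2]{BRR}, and is proved by the same method.

\begin{proposition}\label{comp}
Let $\underline U$ be a subsolution for $0\le t\le T$.
\begin{enumerate}[(i)]
\item For every $\kappa>0$, the pair $\underline U-\kappa Z$ is a subsolution, with all three inequalities strict.
\item If $\underline U$ is bounded above, $\overline U$ is a supersolution bounded below, and $\underline U\le\overline U$ at $t=0$, then $\underline U\le\overline U$ for $0\le t\le T$.
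\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from
\[
\p_tz_2-d\Delta z_2>Kz_2,\qquad \p_tz_1-D\Delta_{\p\Omega}z_1>\mu(z_2-z_1),\qquad d\,\p_nz_2=0>\nu(z_1-z_2).
\]
For (ii), the pair $(w_1,w_2)=\overline U-(\underline U-\kappa Z)$ is positive at $t=0$ and for large $|x|$. Suppose that it does not stay positive, and consider a zero at the first time one occurs. If it is a zero of $w_1$, then
$0\ge\p_tw_1-D\Delta_{\p\Omega}w_1>\mu w_2\ge0$.
If it is a zero of $w_2$ in $\Omega$, then $0\ge\p_tw_2-d\Delta w_2>0$. If it is a zero of $w_2$ on $\p\Omega$, then $0\ge d\,\p_nw_2>\nu w_1\ge0$. Each case is absurd. Now let $\kappa\downarrow0$.
\end{proof}

We also note that
\begin{equation}\label{pos}
U>0\quad\text{for }t>0.
\end{equation}
Indeed, if $v$ vanished at an interior point at a time $t_0>0$, the scalar strong maximum principle would give $v\equiv0$ for $t\le t_0$. The boundary condition would then give $u\equiv0$ for $t\le t_0$, contrary to the assumption on the datum. A zero of $v$ on $\p\Omega$ contradicts Hopf's lemma, since there $d\,\p_nv=\nu u\ge0$. Finally, at a zero of $u$ we would have $0\ge u_t-D\Delta_{\p\Omega}u=\mu v>0$.

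\section{Long time behavior}\label{S3}

The following proposition reduces convergence to $1$ to a positive lower bound.

\begin{proposition}\label{lift}
Let $0<\e<1/4$.
\begin{enumerate}[(i)]
\item For all large $t$, we have $U\le1+2\e$ everywhere.
\item There are $L,\tau>0$ such that, for all $x_0\in\R$ and $t_0\ge0$,
\[
U(x,\cdot,t_0)\ge2\e\ \text{ for }|x-x_0|\le L\quad\Longrightarrow\quad U(x_0,\cdot,t_0+\tau)\ge1-4\e .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let
\[
q(y)=1+\frac{\nu(R^2-|y|^2)}{2dR},\qquad P=(\mu t,\ \mu t+q(y)).
\]
On $\p\Omega$ we have $q=1$ and $d\,\p_nq=-\nu$. Hence $P$ solves the last two equations of \eqref{sys}, as do the constants. Applying $\p_t-d\Delta$ to the second component of $P$ gives $C:=\mu+N\nu/R$. Choose $\eta>0$ so small that
\[
\eta q\le\e,\qquad \eta C\le|f|\quad\text{on }[\e,1-\e]\cup[1+\e,M+\e].
\]

(i) For $0\le t\le\tau':=(M-1-\e)/(\eta\mu)$, the pair $M+\e-\eta P$ takes values in $[1+\e,M+\e]$, so it is a supersolution. It is at least $M$ at $t=0$ and at most $1+2\e$ at $t=\tau'$. Comparing it with $U$ from an arbitrary starting time gives $U\le1+2\e$ for $t\ge\tau'$.

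(ii) For $0\le t\le\tau:=(1-3\e)/(\eta\mu)$, the pair $\e+\eta P$ takes values in $[\e,1-\e]$, so it is a subsolution. So is $\e+\eta P-\kappa Z$, where $\kappa=\e e^{-A\tau}$. At $t=0$ the latter is at most $2\e$, and it is negative for $|x|\ge L:=\kappa^{-1/2}$. At $x=0$, $t=\tau$ it is at least $1-4\e$. Compare it with $U(x_0+x,y,t_0+t)$.
\end{proof}

\section{Asymptotic speed of spreading}\label{S4}

\subsection{Plane waves}

We use the radial waves of \cite{RTV}, collected in one smooth family. For $\sigma\in\R$ let
\[
\psi(\rho,\sigma)=\sum_{k\ge0}\frac{\sigma^k\rho^{2k}}{\prod_{i=1}^k2i(2i+N-2)},
\]
so that $y\mapsto\psi(|y|,\sigma)$ solves $\Delta\psi=\sigma\psi$. Let $j$ be the first positive zero of $\psi(\cdot,-1)$. This zero is simple, and $j^2$ is the first Dirichlet eigenvalue of the unit ball. Where $\sigma\rho^2>-j^2$ we have $\psi>0$, and there we set $m=\psi'/\psi$, the prime denoting $\p_\rho$. Then
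\begin{equation}\label{ric}
m'+m^2+\frac{N-1}{\rho}\,m=\sigma,\qquad m(0,\sigma)=m(\rho,0)=0,\qquad m'(0,\sigma)=\frac\sigma N .
\end{equation}

\begin{lemma}\label{Lm}
For $\rho>0$ we have $\p_\sigma m>0$ and $m\le\sigma\rho/N$, and both $m$ and $m'$ have the sign of $\sigma$. If $\sigma>0$, then $m\to\sqrt\sigma$ as $\rho\to+\infty$.
\end{lemma}

\begin{proof}
Put $w=\rho^{N-1}\psi^2$. From \eqref{ric} and its derivatives in $\sigma$ and $\rho$,
\[
(\rho^{N-1}m)'\le\sigma\rho^{N-1},\qquad (w\,\p_\sigma m)'=w,\qquad (w\,m')'=\frac{N-1}{\rho^2}\,w\,m .
\]
Integrating the first two relations from $0$ gives $m\le\sigma\rho/N$ and $\p_\sigma m>0$. In particular $m$ has the sign of $\sigma$. By the third, $\sigma wm'$ is nondecreasing in $\rho$. For $\sigma\ne0$ it is positive for small $\rho>0$, hence for all $\rho>0$.

If $\sigma>0$, then $m$ is increasing and $m^2<\sigma$ by \eqref{ric}, so $m$ has a finite limit $m_\infty>0$. Then $m'\to\sigma-m_\infty^2$, and this limit must be $0$.
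\end{proof}

The function $m(R,\cdot)$ is increasing, vanishes at $0$, and tends to $-\infty$ as $\sigma\downarrow-j^2/R^2$. So the condition $\nu+d\,m(R,\sigma)>0$ defines an open half-line $I_R\subset(-j^2/R^2,+\infty)$ containing $0$. On it we set
\[
\chi(R,\sigma)=\frac{\mu d\,m(R,\sigma)}{\nu+d\,m(R,\sigma)} .
\]
We have $\p_\sigma\chi>0$, and $\chi\to-\infty$ at the left end of $I_R$. Thus $\sigma\mapsto d\sigma+\chi$ is an increasing diffeomorphism of $I_R$ onto $\R$ that fixes $0$. For all $a,b\in\R$ there is therefore a unique $\sigma\in I_R$ such that
\begin{equation}\label{Lam}
a+d\sigma=b-\chi(R,\sigma)=:\Lambda_R(a,b).
\end{equation}
Both $\sigma$ and $\chi(R,\sigma)$ have the sign of $b-a$.

\begin{lemma}\label{LL}
The function $\Lambda_R(a,b)$ is smooth in $(R,a,b)$ and strictly increasing in $a$ and in $b$. The derivative $\p_R\Lambda_R$ has the sign of $a-b$. Moreover,
\begin{equation}\label{bounds}
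\theta a+(1-\theta)b\le\Lambda_R(a,b)\le\max\{a,b\},\qquad\text{where }\ \theta=\frac{\mu R}{\mu R+N\nu}.
\end{equation}
\end{lemma}

\begin{proof}
Let $k=d/(d+\p_\sigma\chi)\in(0,1)$. The implicit function theorem gives smoothness and
\[
\p_a\Lambda_R=1-k,\qquad\p_b\Lambda_R=k,\qquad\p_R\Lambda_R=-k\,\p_R\chi .
\]
By Lemma \ref{Lm}, $\p_R\chi$ has the sign of $\sigma$, which is that of $b-a$. The upper bound in \eqref{bounds} holds because $\sigma$ and $\chi$ have the same sign. The lower bound is a rearrangement of
\[
b-\Lambda_R=\chi\le\frac{\mu d\,m}{\nu}\le\frac{\mu R}{N\nu}\,d\sigma=\frac{\mu R}{N\nu}(\Lambda_R-a).\qedhere
\]
\end{proof}

Given $\alpha\in\R$, take
\begin{equation}\label{ab}
a=d\alpha^2+r,\qquad b=D\alpha^2,\qquad\lambda(\alpha)=\Lambda_R(a,b).
\end{equation}
With $\sigma$ as in \eqref{Lam}, define
\[
\Phi_\alpha=\Bigl(\psi(R,\sigma)+\frac d\nu\,\psi'(R,\sigma),\ \psi(|y|,\sigma)\Bigr),\qquad W_\alpha=e^{-\alpha x+\lambda(\alpha)t}\,\Phi_\alpha .
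\]
Since $\sigma\in I_R$, the pair $\Phi_\alpha$ is bounded above and below by positive constants. The pair $W_\alpha$ solves \eqref{sys} with $f(v)$ replaced by $rv$: the first equation reads $\lambda=a+d\sigma$, the second reads $\lambda=b-\chi$, and the third holds by the choice of $\Phi_\alpha$.

By \eqref{bounds}, for $\alpha>0$,
\begin{equation}\label{FG}
F(\alpha):=\frac{\lambda(\alpha)}{\alpha}\ \ge\ G(\alpha):=\frac{\theta r}{\alpha}+\bigl(\theta d+(1-\theta)D\bigr)\alpha .
\end{equation}
Hence $F$ attains its minimum, and we define
\begin{equation}\label{cstar}
c^*:=\min_{\alpha>0}F(\alpha)\ \ge\ 2\sqrt{\theta r\bigl(\theta d+(1-\theta)D\bigr)}>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Let $\alpha$ minimize $F$. By \eqref{kpp}, every positive multiple of $W_\alpha=e^{-\alpha(x-c^*t)}\Phi_\alpha$ is a supersolution, and so is its reflection in $x$. Large multiples lie above $U$ at $t=0$. By comparison, $U\le Ce^{-\alpha(|x|-c^*t)}$ for some constant $C$.
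\end{proof}

\subsection{A three-wave subsolution and the lower bound}

\begin{proposition}\label{key}
Let $0<c_1<c_2<c^*$. There are $T_0,\delta_0>0$ such that, for all $T\in[T_0,2T_0]$, $\delta\in(0,\delta_0]$, $x_0\in\R$ and $t_0\ge0$,
\[
U(x,\cdot,t_0)\ge\delta\ \text{ for }x\in[x_0-c_2T,\,x_0-c_1T]\quad\Longrightarrow\quad U(x_0,\cdot,t_0+T)\ge\delta .
\]
The same holds with the reflected interval $[x_0+c_1T,\,x_0+c_2T]$.
\end{proposition}

\begin{proof}
The function $\lambda$ is smooth and even, and it grows superlinearly by \eqref{FG}. So $\lambda'$ takes every positive value on $(0,\infty)$, and we can choose $\alpha>0$ with $c_1<\lambda'(\alpha)<c_2$. Fix $h>0$ so small that the difference quotients $c_\pm=\pm\bigl(\lambda(\alpha\pm h)-\lambda(\alpha)\bigr)/h$ lie in $(c_1,c_2)$. Since $c_2<c^*$, we then have
\begin{equation}\label{strict}
c_1<c_\pm<c_2,\qquad\lambda(\alpha)>c_2\alpha .
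\end{equation}
By continuity, \eqref{strict} remains true when $r$ is replaced in \eqref{ab} by a slightly smaller $r'>0$. In the rest of this proof, $\lambda$, $c_\pm$ and the plane waves refer to $r'$. Choose $s_0>0$ with $f(s)\ge r's$ for all $s\le s_0$; for $s\le0$ this holds because $f(s)=0$.

Multiply the three profiles by positive constants so that $\Phi_\alpha\le1\le\Phi_{\alpha\pm h}$. For $T>0$ put $\ell=(c_2-c_1)T$ and
\begin{align*}
W&=W_\alpha-W_{\alpha+h}-e^{-h\ell}W_{\alpha-h}\\
&=e^{-\alpha x+\lambda(\alpha)t}\Bigl[\Phi_\alpha-e^{-h(x-c_+t)}\Phi_{\alpha+h}-e^{h(x-\ell-c_-t)}\Phi_{\alpha-h}\Bigr].
\end{align*}
This pair solves \eqref{sys} with $f(v)$ replaced by $r'v$. A component of $W$ can be positive only where $c_+t<x<\ell+c_-t$. Consequently,
\begin{equation}\label{Wup}
W\le e^{\lambda(\alpha)t}\ \text{ for }t\ge0,\qquad W(x,\cdot,0)\le0\ \text{ for }x\notin[0,\ell].
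\end{equation}
On the other hand,
\[
W(c_2T,\cdot,T)=e^{(\lambda(\alpha)-c_2\alpha)T}\Bigl[\Phi_\alpha-e^{-h(c_2-c_+)T}\Phi_{\alpha+h}-e^{-h(c_--c_1)T}\Phi_{\alpha-h}\Bigr].
\]
By \eqref{strict}, this tends to $+\infty$ as $T\to+\infty$, uniformly in $y$. Choose $T_0$ so that it is at least $1$ for $T\ge T_0$, and let $\delta_0=s_0e^{-2\lambda(\alpha)T_0}$.

Now let $T\in[T_0,2T_0]$ and $\delta\le\delta_0$. For $0\le t\le T$ we have $\delta W\le s_0$, so $\delta W$ is a subsolution of \eqref{sys} bounded above. By \eqref{Wup} and the hypothesis, it lies below $U(x+x_0-c_2T,y,t_0+t)$ at $t=0$. Proposition \ref{comp}, evaluated at $x=c_2T$ and $t=T$, gives the conclusion. The last assertion follows by reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Take $c<c_1<c_2<c^*$, and let $T_0,\delta_0$ be given by Proposition \ref{key}. By \eqref{pos}, there is $\delta\in(0,\delta_0]$ such that $U\ge\delta$ for $|x|\le2c_2T_0$ at time $1$.

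Suppose that $U\ge\delta$ for $|x|\le X$ at some time $t_0$, where $X\ge2c_2T_0$, and let $T\in[T_0,2T_0]$. If $0\le x_0\le X+c_1T$, then $[x_0-c_2T,x_0-c_1T]\subset[-X,X]$. Proposition \ref{key} and its reflection therefore give $U\ge\delta$ for $|x|\le X+c_1T$ at time $t_0+T$. Every $t\ge T_0$ is a finite sum of numbers in $[T_0,2T_0]$, so by induction
\[
U(x,\cdot,1+t)\ge\delta\qquad\text{for }|x|\le c_1t,\ t\ge T_0 .
\]

Let $0<\e<\min\{\delta/2,1/4\}$, and take $L,\tau$ from Proposition \ref{lift}. For large $t$ we have $ct+L\le c_1(t-\tau-1)$. That proposition, with $t_0=t-\tau$, then gives
\[
1-4\e\le U(x,\cdot,t)\le1+2\e\qquad\text{for }|x|\le ct\text{ and }t\text{ large}.
\]
Since $\e$ is arbitrarily small, the proof is complete.
\end{proof}

\section{Small and large diffusions}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
The function $\Lambda_R$ does not depend on $D$. By \eqref{cstar} and the substitution $\xi=\alpha\sqrt D$,
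\[
c^*(D)=\min_{\alpha>0}\frac{\Lambda_R(d\alpha^2+r,\,D\alpha^2)}{\alpha},\qquad
\frac{c^*(D)}{\sqrt D}=\min_{\xi>0}\frac{\Lambda_R(d\xi^2/D+r,\,\xi^2)}{\xi}.
\]
By Lemma \ref{LL}, the first quantity is strictly increasing in $D$ and the second is decreasing. Both limits in the statement therefore exist and are finite. By \eqref{cstar}, they are at least $2\theta\sqrt{dr}$ and $2\sqrt{\theta(1-\theta)r}$ respectively.
\end{proof}

\section{Small and large radii}\label{S6}

This section proves Theorem \ref{T2}(ii). We keep the notation \eqref{ab} and write $F_R$ for $F$. By Lemma \ref{LL}, $F_R(\alpha)$ is strictly increasing in $R$ if $(D-d)\alpha^2<r$, and strictly decreasing in $R$ if $(D-d)\alpha^2>r$. The same threshold appears for the half-plane in \cite{GMZ}. We only have to find on which side of it the minimum lies.

\begin{proof}[Proof of the monotonicity and of the value of the maximum]
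If $D\le d$, then $F_R(\alpha)$ is strictly increasing in $R$ for every $\alpha$, and so is $c^*$.

Let $D>d$ and $\alpha_0=\sqrt{r/(D-d)}$. At $\alpha_0$ we have $a=b$, so \eqref{bounds} gives
\[
F_R(\alpha_0)=G(\alpha_0)=D\alpha_0=c_M\qquad\text{for every }R.
\]
Since $F_R\ge G$, the two graphs are tangent at $\alpha_0$, with slope
\[
G'(\alpha_0)=D-2\theta(D-d)=\frac{ND\nu-(D-2d)\mu R}{\mu R+N\nu}.
\]
This slope is positive if $D\le2d$, and it has the sign of $R_M-R$ if $D>2d$. The function $G$ is convex, so there are three cases.
\begin{itemize}
\item If the slope is zero, then $F_R\ge G\ge c_M$ everywhere. Thus $c^*(R_M)=c_M$.
\item If the slope is positive, then $c^*(R)<c_M$, while $F_R\ge G\ge c_M$ on $[\alpha_0,\infty)$. Any minimizer $\alpha$ of $F_R$ thus satisfies $\alpha<\alpha_0$. For $R'<R$ we get $c^*(R')\le F_{R'}(\alpha)<F_R(\alpha)=c^*(R)$.
\item If the slope is negative, then likewise $c^*(R)<c_M$ and any minimizer exceeds $\alpha_0$. Hence $c^*(R')<c^*(R)$ for $R'>R$.\qedhere
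\end{itemize}
\end{proof}

\begin{proof}[Proof of the limit as $R\downarrow0$]
Fix $\alpha>0$. In \eqref{Lam} we have $|\sigma|\le|b-a|/d$, and $m(R,\sigma)\to0$ as $R\downarrow0$, uniformly for bounded $\sigma$. So $\lambda(\alpha)=b-\chi\to D\alpha^2$, and $\limsup_{R\downarrow0}c^*(R)\le D\alpha$. Now let $\alpha\downarrow0$.
\end{proof}

For the other limit we recall the half-space speed. Theorem 1.1 and Section 5 of \cite{BRR} state the following for $N=1$, in the normalization \eqref{sys}. Every solution in the half-plane with a nonnegative, nontrivial, compactly supported datum satisfies, for each fixed $y$,
\begin{equation}\label{half}
\lim_{t\to+\infty}\sup_{|x|\ge ct}U=0\ \text{ if }c>c^*_\infty,\qquad
\lim_{t\to+\infty}\inf_{|x|\le ct}U=1\ \text{ if }0<c<c^*_\infty .
\end{equation}
If $D\le2d$, then $c^*_\infty=\cK$. If $D>2d$, then $c^*_\infty>\cK$, and $c^*_\infty$ is the least $c$ for which
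\begin{equation}\label{alg}
c\alpha=d\alpha^2+r+d\beta^2=D\alpha^2-\frac{\mu d\beta}{\nu+d\beta}
\end{equation}
has a solution with $\alpha>0$ and $\beta>-\nu/d$. The appendix shows that \eqref{half} holds in every dimension with the same $c^*_\infty$.

\begin{proof}[Proof of the limit as $R\to+\infty$]
Let $D\le2d$. At $\alpha=\sqrt{r/d}$ we have $b\le a=2r$, so \eqref{bounds} gives $c^*\le\cK$. For every $\alpha$ we have $\lambda(\alpha)=a+d\sigma>d\alpha^2+r-dj^2/R^2$. Hence $c^*\ge2\sqrt{d(r-dj^2/R^2)}$ for large $R$, and $c^*\to\cK$.

Let $D>2d$, and fix $\alpha>\alpha_0$, so that $b>a$. By Lemma \ref{Lm}, the increasing functions $\sigma\mapsto d\sigma+\chi(R,\sigma)$ converge pointwise on $(0,\infty)$ to
\[
\sigma\mapsto d\sigma+\frac{\mu d\sqrt\sigma}{\nu+d\sqrt\sigma},
\]
which is an increasing bijection of $(0,\infty)$ onto itself. So the root of \eqref{Lam} tends to $\beta^2$, where $\beta$ is the unique positive solution of the second equality in \eqref{alg}. Therefore $F_R(\alpha)$ decreases to $F_\infty(\alpha):=(d\alpha^2+r+d\beta^2)/\alpha$. For $R>R_M$ the minimizers of $F_R$ exceed $\alpha_0$, and exchanging two infima gives
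\[
\lim_{R\to+\infty}c^*(R)=\inf_{R>R_M}\ \inf_{\alpha>\alpha_0}F_R(\alpha)=\inf_{\alpha>\alpha_0}F_\infty(\alpha).
\]
This is the infimum of those $c$ for which \eqref{alg} is solvable with $\alpha,\beta>0$, since $\beta>0$ forces $\alpha>\alpha_0$. It is less than $c_M$. Solutions with $-\nu/d<\beta\le0$ do not lower it, because they satisfy
$c\alpha\ge\max\{a,b\}\ge\Lambda_{R_M}(a,b)\ge c_M\alpha$.
The limit is therefore $c^*_\infty$.
\end{proof}

\appendix
\section{The half-space in higher dimension}

Here $N\ge2$, $x\in\R^N$ and $y\ge0$. Let $U=(u,v)$ solve \eqref{sys} in the half-space, with a nonnegative, nontrivial, compactly supported datum. We deduce \eqref{half} for $U$ from the case $N=1$.

We use \cite[Propositions 3.1 and 3.2]{BRR}, which hold for every $N$. They give a unique nonnegative bounded solution for each nonnegative bounded continuous datum, the comparison principle as in Proposition \ref{comp}(ii), and positivity as in \eqref{pos}. If $V$ is a solution in the half-plane and $|e|=1$, then $V(x\cdot e,y,t)$ is a solution in the half-space.

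\medskip\noindent\emph{Upper bounds.}
Choose a compactly supported datum for $V$ such that $U(x,y,0)\le V(x\cdot e,y,0)$ for all unit vectors $e$. The order persists for $t>0$. This gives the first limit in \eqref{half}, and shows that the upper limit in the second is at most $1$.

\medskip\noindent\emph{A lower bound on large balls.}
Take $H>1$ so large that the first Dirichlet eigenvalue of $-d\Delta$ in $B_{N+1}(0,H)$ is at most $r/3$. Let $\varphi>0$ be its eigenfunction, with $\max\varphi=1$. Choose $s_0\le1/2$ with $f(s)\ge2rs/3$ on $[0,s_0]$. Given $X>0$, scalar comparison in the ball centered at $(x_0,H)$ gives
\[
v(x,y,1+t)\ge\min\{\gamma e^{rt/3},s_0\}\,\varphi(x-x_0,y-H)
\]
there, for all $|x_0|\le X$ and some small $\gamma>0$. Put $\delta=s_0\min_{|y|\le1}\varphi(0,y)\le1/2$. Then for every $X$ there is $t_0$ such that
\begin{equation}\label{seed}
v(x,y,t_0)\ge\delta\qquad\text{for }|x|\le X,\ |y-H|\le1 .
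\end{equation}

\medskip\noindent\emph{Iteration.}
Let $V$ be a half-plane solution with a nontrivial datum $(0,v_0)$, where $0\le v_0\le\delta$ is supported in $[-1,1]\times[H-1,H+1]$. Fix $0<c<c^*_\infty$, $0<\e<1/4$ and $y_0\ge0$, and let $Y=[H-1,H+1]\cup\{y_0\}$. By \eqref{half} for $V$, there is $T>0$ such that
\[
V(x_1,y,t)\ge1-\e\qquad\text{for }|x_1|\le ct+2,\ y\in Y,\ t\ge T .
\]
The uniformity in $y\in[H-1,H+1]$ follows from interior gradient estimates.

Let $\kappa=\frac12\e e^{-2NAT}$, and suppose that \eqref{seed} holds with $X\ge1/\kappa$. For $|e|=1$ and $0\le z\le X-2$, write $x'=x-(x\cdot e)e$. As in Proposition \ref{comp}(i),
\[
V(x\cdot e-z,y,t)-\kappa e^{NAt}\bigl(1+|x'|^2,\ 2+|x'|^2\bigr)
\]
is a subsolution. At $t=0$ its first component is negative. Its second component is at most $\delta$, and is positive only where $|y-H|\le1$ and $|x|^2\le(X-1)^2+1/\kappa\le X^2$. So this subsolution stays below $U(x,y,t_0+t)$. For $x\ne0$ take $e=x/|x|$, and in all cases take $z=\min\{|x|,X-2\}$. We obtain
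\[
U(x,y,t_0+t)\ge1-2\e\qquad\text{for }|x|\le X+ct,\ y\in Y,\ t\in[T,2T].
\]
In particular, \eqref{seed} holds with $(X+ct,\,t_0+t)$ in place of $(X,t_0)$. By induction, the last inequality holds for all $t\ge T$. Since $c<c^*_\infty$, $\e$ and $y_0$ are arbitrary, the second limit in \eqref{half} follows.\qed

\end{document}
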